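\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\critdens}{\rho_{\mathrm{c}}}
\newcommand{\lambdasleep}{\lambda_{\mathfrak{s}}}
\newcommand{\lambdajump}{\lambda_{\mathrm{J}}}
\newcommand{\pesc}{p_{\mathrm{esc}}}
\newcommand{\Holes}{\mathcal{H}}
\newcommand{\Chance}{\mathsf{Chance}}
\newcommand{\Sleep}{\mathsf{Sleep}}
\newcommand{\Escape}{\mathsf{Escape}}
\DeclareMathOperator{\esc}{esc}

\title[The critical density of ARW at high sleep rate]{Exponential convergence of the critical density of activated random walk on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the critical density of activated random walk on $\Z$ with sleep rate $\lambda$ is at least $1-e^{1-\lambda}$. This gives a short proof of the theorem of Kaufman and Meisel that the critical density tends to $1$ superpolynomially fast. Together with a bound of Hoffman, Richey and Rolla, it shows that the true rate is exponential. The proof combines one inequality for the empty sites of a stabilized configuration with gambler's ruin.
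\end{abstract}
\maketitle

\section{Introduction}

Activated random walk (ARW) is a conservative particle system on $\Z^d$, studied as a model of self-organized criticality \cite{DRS10, Rol20}. An active particle jumps at rate $1$ according to a translation-invariant kernel $P$, whose steps we assume generate $\Z^d$. When alone at its site, it falls asleep at rate $\lambda>0$. It then stays put until another particle arrives and wakes it. Initially all particles are active, and their configuration is translation-ergodic with a mean of $\rho$ particles per site. The system \emph{fixates} if activity eventually ceases at each site, and \emph{stays active} otherwise. For the i.i.d.\ initial configurations used below, it is equivalent to ask that each particle eventually sleeps forever \cite{AGG10, RT18}.

There is a critical density $\critdens=\critdens(\Z^d,P,\lambda)$ with almost sure fixation for $\rho<\critdens$ and almost sure activity for $\rho>\critdens$ \cite{RS12, RSZ19}. It is at most $1$ \cite{AGG10}, and it tends to $1$ as $\lambda\to\infty$. We are concerned with the speed of this convergence. We omit $P$ from the notation for the simple symmetric random walk.

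\subsection{Results}

The main theorem of Kaufman and Meisel \cite[Theorem~1]{KM25} is that $1-\critdens(\Z,\lambda)$ decays faster than every power of $\lambda$. We give a shorter proof, which also yields a stronger bound.

\begin{theorem}\label{thm:main}
For every $\lambda>0$,
\[
    \critdens(\Z,\lambda)\ge 1-e^{1-\lambda}.
\]
In particular, $\critdens(\Z,\lambda)=1-o(\lambda^{-n})$ as $\lambda\to\infty$ for all $n\ge1$.
\end{theorem}

In the other direction, Hoffman, Richey and Rolla \cite{HRR23} proved that $\critdens(\Z,\lambda)<1$. The constants in their proof give $\critdens(\Z,\lambda)\le 1-e^{-c\lambda}$ for some $c>0$ and all large $\lambda$. Hence
\[
    1-\critdens(\Z,\lambda)=e^{-\Theta(\lambda)}.
\]
This settles the question, recorded in \cite{KM25} and credited there to Forien, of whether the rate is polynomial, exponential or intermediate.

The same method applies to other walks. Let $(S_i)$ be a walk with kernel $P$ started at $0$, let $\tau$ be its first return time to $0$, and let $\pesc=\P(\tau=\infty)$.

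\begin{theorem}\label{thm:general}
For every integer $0\le k<\lambda$,
\[
    1-\critdens(\Z^d,P,\lambda)\le \frac{\P(\tau>k)}{\lambda-k}.
\]
\end{theorem}

With $k=\lfloor\sqrt\lambda\rfloor$ this gives $1-\critdens\le(\pesc+o(1))\lambda^{-1}$, which is $o(\lambda^{-1})$ for recurrent walks. It also gives $1-\critdens(\Z^2,\lambda)=O((\lambda\log\lambda)^{-1})$, since $\P(\tau>k)=O(1/\log k)$ in the plane \cite{DE51}. These are the three lower bounds on $\critdens$ in \cite[Theorem~2]{KM25}. We do not revisit that paper's upper bound for transient walks or its results for small $\lambda$.

\subsection{Prior results}

The bound $\critdens\ge\lambda/(1+\lambda)$ is due to Rolla and Sidoravicius \cite{RS12} on $\Z$. Stauffer and Taggi \cite{ST18} extended it to amenable graphs by introducing \emph{weak stabilization}, a technique developed further in \cite{Tag19, JKM25}. For upper bounds on $\critdens$ in dimensions $d\ge2$, see \cite{Tag19, AFG24}.

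To our knowledge, the argument of \cite{KM25} is the only previous proof of superpolynomial convergence on $\Z$. It shows by induction on $k$ that
\[
    1-\critdens(\Z,\lambda)=O\big(\lambda^{-(k+1)}\log^k\lambda\big).
\]
Each step estimates the empty sites after each of $k$ successive weak stabilizations, for initial configurations that fill a ball of radius about $\lambda^k$. The estimates are combined through a generating function obtained from a second procedure, \emph{strong stabilization}.

\subsection{Organization}

Section~\ref{sec:overview} explains the argument and its sources. Section~\ref{sec:sitewise} recalls the two standard facts about ARW that we use. Section~\ref{sec:weak} proves the key inequality. Section~\ref{sec:proofs} deduces Theorem~\ref{thm:general} and then Theorem~\ref{thm:main}, independently of one another.

\section{Proof overview}\label{sec:overview}

Several ingredients come from earlier work. The toppling order is essentially the stabilization via weak stabilization of \cite{ST18}. The passage from finite boxes to $\critdens$ follows \cite{ST18, JKM25}. Moving a particle over a carpet of occupied sites is central to \cite{HRR23}. From \cite{KM25} we take the use of gambler's ruin to bound the probability of leaving the carpet, and the observation that an intermediate configuration becomes the final one if a sleep attempt succeeds.

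What we add is Lemma~\ref{lem:holes}, which treats all sleep attempts at a site at once and involves only the final configuration. Summing it over sites gives a closed inequality for the density of empty sites. This removes the induction, the strong stabilization, and the need to fill a ball.

\subsection{Proof sketch}

Call an empty site a \emph{hole}. Suppose that the only active particle is at $x$. It is $\lambda$ times more likely to fall asleep than to jump. If it falls asleep, the current configuration is final. If it jumps, it must reach a hole before returning, or else $x$ is refilled. So $\lambda$ times the probability that a visited site $x$ ends as a hole is at most the expected probability that a walk from $x$ reaches a hole of the \emph{final} configuration before returning.

On $\Z$, these escape probabilities sum to at most $1+\log\ell$ over a gap of length $\ell$ between two holes. There is one gap per hole. If the holes have density $h$, concavity therefore gives $\lambda h\le h(1+\log(1/h))$, that is, $h\le e^{1-\lambda}$.

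\section{The site-wise representation}\label{sec:sitewise}

Set
\[
    \lambdasleep=\frac{\lambda}{1+\lambda},\qquad \lambdajump=\frac{1}{1+\lambda}.
\]
Each site carries an infinite stack of instructions, all independent of each other and of the initial configuration. An instruction at $x$ is a sleep instruction with probability $\lambdasleep$, and a jump to $y$ with probability $\lambdajump P(x,y)$. A site is \emph{unstable} if it holds an active particle, and \emph{toppling} it executes its first unused instruction. A jump moves one particle to $y$ and wakes any particle sleeping there. A sleep instruction puts the particle to sleep if it is alone, and otherwise does nothing.

To \emph{stabilize} a finite set $V$, we topple unstable sites of $V$ until none remain, discarding all particles that start or land outside $V$. The \emph{odometer} $m_V(x)$ is the number of topplings at $x$. The following two facts go back to \cite{RS12}; see \cite[Section~2]{Rol20}.

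\begin{lemma}[Abelian property]\label{lem:abelian}
Almost surely the stabilization of $V$ is finite, and its final configuration and odometer do not depend on the order of topplings. Moreover, $m_U\le m_V$ whenever $U\subseteq V$.
\end{lemma}

\begin{lemma}[Activity criterion]\label{lem:criterion}
If ARW with a translation-ergodic initial configuration almost surely stays active, then $m_V(0)\to\infty$ almost surely as $V\nearrow\Z^d$.
\end{lemma}

As usual, if the site to be toppled is always chosen as a function of the history so far, then the instruction it reveals is a fresh sample from the law above.

\section{Weak stabilization and holes}\label{sec:weak}

Stabilize an active configuration in a finite set $V$. Let $\Holes$ be the set of sites of $\Z^d$ that are empty at the end, so that $\Holes$ contains the complement of $V$. For $A\subseteq\Z^d$ and $x\notin A$, let $\esc(x,A)$ be the probability that a random walk from $x$ with kernel $P$ reaches $A$ before returning to $x$. For $x\in A$, put $\esc(x,A)=0$.

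\begin{lemma}\label{lem:holes}
For every $x\in V$,
\[
    \lambda\,\P\big(x\in\Holes,\ m_V(x)>0\big)\le \E\big[\esc(x,\Holes)\big].
\]
\end{lemma}

\begin{proof}
Call a moment of the stabilization a \emph{chance} if there is exactly one active particle in $V$ and it is at $x$. Let $\Chance_j$ be the event that there is a $j$th chance, and let $A_j\subseteq \Z^d$ be the set of empty sites at that moment. By Lemma~\ref{lem:abelian} we may topple in any order, and we impose two rules.
\begin{enumerate}
    \item A lone particle at $x$ is toppled only at a chance.
    \item If this particle jumps at the $j$th chance, we follow it, toppling only its current site, until it returns to $x$ or reaches $A_j$.
\end{enumerate}
Remaining choices are made by a fixed ordering of $V$. Rule~(1) never blocks the stabilization: if a lone particle at $x$ is the only one available to topple, we are at a chance.

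Condition on the history up to the $j$th chance, and consider two events contained in $\Chance_j$.

Let $\Sleep_j$ be the event that the particle falls asleep at this chance. It has conditional probability $\lambdasleep$. On this event the stabilization ends with $\Holes=A_j$. In particular, the events $\Sleep_j$ are disjoint.

Let $\Escape_j$ be the event that the particle jumps and then reaches $A_j$ before returning to $x$. While we follow it, every site outside $A_j\cup\{x\}$ holds another particle. Sleep instructions therefore have no effect, and its jumps form a random walk. So $\Escape_j$ has conditional probability $\lambdajump\esc(x,A_j)$.

Since $\lambda\lambdajump=\lambdasleep$, we obtain
\begin{equation}\label{eq:swap}
    \lambda\,\P(\Escape_j)
    =\lambdasleep\,\E\big[\one_{\Chance_j}\esc(x,A_j)\big]
    =\E\big[\one_{\Sleep_j}\esc(x,\Holes)\big].
\end{equation}

Now suppose that $m_V(x)>0$ and $x\in\Holes$. Then $x$ is occupied at some time and empty at the end, so there is a last toppling that empties it. By rule~(1), this toppling is made at a chance, say the $j$th. The departing particle never returns to $x$, so $\Escape_j$ occurs. Summing \eqref{eq:swap} over $j$ and using the disjointness of the events $\Sleep_j$ proves the lemma.
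\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

Both theorems are trivial if $\critdens\ge1$. Otherwise, fix $\rho\in(\critdens,1)$ and start from the i.i.d.\ Bernoulli$(\rho)$ configuration, which almost surely stays active. Stabilize the box $V=\{1,\dots,R\}^d$, and let $N=|\Holes\cap V|$. Throughout this section, $R\to\infty$ with $\lambda$ and $\rho$ fixed.

Stabilization creates no particles, so
\begin{equation}\label{eq:mass}
    \E N\ge(1-\rho)R^d.
\end{equation}
Next, let $B_r=\{-r,\dots,r\}^d$. If $x+B_r\subseteq V$, then monotonicity and translation invariance give $\P(m_V(x)=0)\le\P(m_{B_r}(0)=0)$. For fixed $r$ this applies to all but $o(R^d)$ sites of $V$, and by Lemma~\ref{lem:criterion} the right side tends to $0$ as $r\to\infty$. Hence $\sum_{x\in V}\P(m_V(x)=0)=o(R^d)$. Summing Lemma~\ref{lem:holes} over $x\in V$ now yields
\begin{equation}\label{eq:balance}
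    \lambda\,\E N\le \E\sum_{x\in V}\esc(x,\Holes)+o(R^d).
\end{equation}
It remains to bound the sum on the right, which we do deterministically.

\subsection{Proof of Theorem~\ref{thm:general}}

A walk that reaches a set $A$ before returning to its starting point either fails to return within $k$ steps or visits $A$ in one of those steps. So for any fixed $A\subseteq \Z^d$,
\begin{align*}
    \sum_{x\in V}\esc(x,A)
    &\le R^d\,\P(\tau>k)+\sum_{i=1}^k\E\big|(V+S_i)\cap A\big|\\
    &\le R^d\,\P(\tau>k)+k\,|V\cap A|+\sum_{i=1}^k\E\big|(V+S_i)\setminus V\big|.
\end{align*}
The last sum does not depend on $A$, and it is $o(R^d)$ by dominated convergence. Taking $A=\Holes$ and using \eqref{eq:balance} gives $(\lambda-k)\E N\le R^d\,\P(\tau>k)+o(R^d)$. By \eqref{eq:mass}, $(\lambda-k)(1-\rho)\le\P(\tau>k)$. Now let $\rho\searrow\critdens$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

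Put $L=1/(1-\rho)$, so that \eqref{eq:mass} reads $\E N\ge R/L$. The holes in $\{0,\dots,R+1\}$ include both endpoints, and they cut this interval into $N+1$ gaps of total length $R+1$. Let $a<b$ be consecutive holes, and let $\ell=b-a$. By gambler's ruin,
\[
    \sum_{a<x<b}\esc(x,\Holes)
    =\sum_{a<x<b}\left(\frac{1}{2(x-a)}+\frac{1}{2(b-x)}\right)
    =\sum_{i=1}^{\ell-1}\frac1i
    \le 1+\log\ell.
\]
Since $1+\log t\le t$ for $t>0$, we have $1+\log \ell\le\log L+\ell/L$. Summing over the gaps,
\[
    \sum_{x\in V}\esc(x,\Holes)\le(N+1)\log L+\frac{R+1}{L}.
\]
Therefore, by \eqref{eq:balance} and then \eqref{eq:mass},
\[
    \lambda\,\E N\le(\log L)\,\E N+\frac{R}{L}+o(R)\le(\log L+1)\,\E N+o(R).
\]
Divide by $\E N\ge R/L$ and let $R\to\infty$ to get $\lambda\le \log L+1$. This says that $1-\rho\le e^{1-\lambda}$, and letting $\rho\searrow\critdens$ completes the proof. \qed

\end{document}
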